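\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The outermost mirror and $(1{,}2)$-reflective lattices]
{The outermost mirror and $(1{,}2)$-reflective anisotropic hyperbolic lattices of rank $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no use of a computer, of Bogachev's classification of
$(1{,}2)$-reflective anisotropic hyperbolic lattices of rank $4$. It rests on the observation
that a nonzero lattice vector orthogonal to an interior point of the fundamental polyhedron
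has norm at least $3$. A similar argument shows that every compact acute-angled polyhedron in
three-dimensional Lobachevsky space has an edge of width less than $7/2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

Let $L$ be a \emph{hyperbolic lattice} of rank $4$, that is, a free Abelian group carrying an
integral symmetric bilinear form of signature $(3,1)$. We call $(x,x)$ the \emph{norm} of $x$.
The lattice is \emph{even} if all norms are even, and \emph{anisotropic} if no nonzero vector
has norm $0$. The vectors of negative norm in $L\otimes\R$ form two opposite cones. The rays of
one of these cones are the points of the \emph{Lobachevsky space} $\LL^3$.

A vector $u$ of positive norm determines a plane $H_u=\{x\in\LL^3\mid (x,u)=0\}$. For any $u$ of
nonzero norm, put
$$
\mathcal R_u(x)=x-\frac{2(x,u)}{(u,u)}\,u .
$$
In this paper a \emph{root} is a vector $u\in L$ of norm $1$ or $2$ (a \emph{$1$-root} or a
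\emph{$2$-root}), and a \emph{mirror} is the plane $H_u$ of a root. The lattice $L$ is
\emph{$(1{,}2)$-reflective} if the reflections $\mathcal R_u$ in its roots generate a subgroup
of finite index in the group $\mathcal O'(L)$ of automorphisms preserving $\LL^3$. It is
\emph{$2$-reflective} if the $2$-roots suffice for this.

We use two standard facts (see \cite{Vin85}, and \cite{MT62} for cocompactness).

\smallskip
(A) The mirrors form a locally finite family and cut $\LL^3$ into \emph{chambers}. Each chamber
is a fundamental polyhedron of the group generated by the reflections in the roots, and it is
\emph{acute-angled}: its dihedral angles are at most $\pi/2$. If $L$ is anisotropic, then
$\mathcal O'(L)$ is cocompact. Hence the chambers of a $(1{,}2)$-reflective anisotropic lattice
are compact.

(B) In a compact acute-angled polyhedron in $\LL^3$, exactly three faces meet at each vertex,
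and the outer normals to any two distinct faces have non-positive inner product.
\smallskip

The $2$-reflective lattices of rank $4$ were found by E.\,B.~Vinberg (see \cite{Vin07}). His
list was recently confirmed on a computer by S.~Brandhorst and G.~Mezzedimi (2025, see
\cite{BM25}). N.\,V.~Bogachev determined the maximal $(1{,}2)$-reflective anisotropic lattices
of rank $4$ (2016, see \cite{Bog16}), and then all of them (2019, see \cite{Bog19}). Developing
a method of V.\,V.~Nikulin (1981, see \cite{Nik81}), he estimates the edge of a chamber that is
farthest from a given interior point. In \cite{Bog19} this estimate is evaluated numerically for
$44$ sets of dihedral angles. Further programs then enumerate Gram matrices, test them for
anisotropy, and run Vinberg's algorithm.

\subsection{Notation}\label{ss:not}

We write $d(L)$ for the determinant of the Gram matrix of a basis of $L$, and $[k]$ for the
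lattice generated by one vector of norm $k$. Put
$$
I_D=[-D]\oplus[1]\oplus[1]\oplus[1],
$$
and let $I_D^{\mathrm{ev}}\subset I_D$ be the index $2$ sublattice of vectors of even norm.

Let $E$ be an edge of a compact acute-angled polyhedron $P\subset\LL^3$. As in \cite{Bog19},
$F_1$ and $F_2$ are the faces meeting along $E$. The third faces $F_3$ and $F_4$ at the two ends
of $E$ are its \emph{framing faces}. Given outer normals $u_i$ to the faces $F_i$, put
$$
n_i=(u_i,u_i),\qquad \eps_{ij}=-(u_i,u_j)\ge0\quad(i\ne j),\qquad t=\eps_{34}.
$$
The \emph{width} of $E$ is $t/\sqrt{n_3n_4}$. For $j=3,4$, the vectors $u_1,u_2,u_j$ form a
basis of the orthogonal complement of an end of $E$, so their Gram matrix is positive definite.
Since the two ends are distinct, $u_1,\dots,u_4$ form a basis of the whole space.

\subsection{Main results}

We prove both main theorems of \cite{Bog19}, the first in a stronger form.

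\begin{theorem}\label{t1}
Every compact acute-angled polyhedron in $\LL^3$ has an edge of width less than $7/2$.
\end{theorem}

Nikulin's method gives the bound $7$. For the fundamental polyhedra of $\Q$-arithmetic cocompact
reflection groups, the bound $4.14$ is stated in \cite{Bog19}. Bogachev later corrected it to
$4.98$ and obtained $5.75$ for all compact Coxeter polyhedra (see \cite{Bog20}).
Theorem~\ref{t1} implies all these bounds, including the original $4.14$.

\begin{theorem}[Bogachev]\label{t2}
Up to isomorphism, every $(1{,}2)$-reflective anisotropic hyperbolic lattice of rank $4$ is one
of $I_7$, $I_{15}$, $I_7^{\mathrm{ev}}$, $I_{15}^{\mathrm{ev}}$.
\end{theorem}

These four lattices are known to be $2$-reflective (see \cite{Vin07}). We shall not use this
fact, nor any other part of the earlier classifications.

We keep Nikulin's idea of making an extremal choice relative to an interior point, and
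Bogachev's plan of recovering $L$ from the four roots around an edge. What changes is the
estimate. Hyperbolic trigonometry is replaced by the linear Lemma~\ref{l:main}; its closest
predecessor is the use in \cite{Bog16} of the vanishing Gram determinant of the four normals and
the interior point. For Theorem~\ref{t2} we choose an outermost mirror instead of an outermost
edge, admitting some mirrors that touch the chamber only along an edge. This always leads to an
edge with dihedral angle $\pi/3$, and the whole enumeration becomes Table~\ref{tab}. The proof
of Theorem~\ref{t2} does not depend on Theorem~\ref{t1}.

\section{The method of the outermost mirror and proof of Theorem~\ref{t1}}

\subsection{Heights}

Fix an interior point $O$ of a compact acute-angled polyhedron $P$, and call $h(u)=-(O,u)$ the
\emph{height} of a vector $u$. Outer normals to faces have positive height. For an edge $E$ we
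write $h_i=h(u_i)$.

\begin{lemma}\label{l:main}
Suppose that $h_3+h_4\le ah_1+bh_2$, where $a,b\in\R$, and put
$$
z=u_3+u_4-au_1-bu_2 .
$$
Then $(z,z)>0$. If $P$ is a chamber of a lattice $L$ and $z\in L$, then $(z,z)\ge3$.
\end{lemma}

\begin{proof}
We have $(O,z)\ge0$, whereas $(Q,z)=(Q,u_3+u_4)<0$ at the midpoint $Q$ of $E$. Hence the nonzero
vector $z$ is orthogonal to a point of the half-open segment $[O,Q)$, and so $(z,z)>0$. That
point is interior to $P$. No mirror meets the interior of a chamber, so in the second situation
$z$ is not a root.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

Take unit normals, and choose the edge $E$ for which the ratio
$$
\mu=\frac{h_1+h_2}{7-2\eps_{12}}
$$
is greatest. Let $\sigma\in(0,\sqrt2\,]$ be the length of $u_1+u_2$, so that
$7-2\eps_{12}=5+\sigma^2$. Put $s=\eps_{13}+\eps_{23}+\eps_{14}+\eps_{24}$. The Cauchy--Schwarz
inequality at each end of $E$ gives $-(u_1+u_2,u_j)\le\sigma$ for $j=3,4$, whence
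$0\le s\le2\sigma$.

For $i=1,2$ and $j=3,4$ the faces $F_i$ and $F_j$ share an edge, so
$h_i+h_j\le\mu(7-2\eps_{ij})$. Adding these four inequalities, we get
$$
h_3+h_4\le\lambda(h_1+h_2),\qquad\text{where}\quad
\lambda=\frac{9-\sigma^2-s}{5+\sigma^2}.
$$
Lemma~\ref{l:main} with $a=b=\lambda$ gives $2-2t+2\lambda s+\lambda^2\sigma^2>0$, that is,
\begin{equation}\label{e:t}
t<1+\lambda s+\tfrac12\lambda^2\sigma^2 .
\end{equation}
For fixed $\sigma$, the derivative of the right-hand side with respect to $s$ equals
$(5\lambda-s)/(5+\sigma^2)$. It is positive on $[0,2\sigma]$, because there
$5\lambda\ge\frac57(7-2\sqrt2)>2\sqrt2\ge s$. So it suffices to bound the right-hand side at
$s=2\sigma$. At that value
$$
1-\lambda\sigma=\frac{(\sigma-1)^2(\sigma+5)}{5+\sigma^2}\ge0 .
$$
Thus $0<\lambda\sigma\le1$, and \eqref{e:t} yields $t<1+2+\frac12=\frac72$. \qed

\subsection{The outermost mirror}

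From now on the outer normals to the faces of a chamber are taken to be roots. We call them
\emph{simple roots}, and call two of them \emph{adjacent} if their faces share an edge.

Adjacent roots span a Euclidean plane, so their inner product is $0$ or $-1$. Two $1$-roots
$u,u'$ are never adjacent: they would be orthogonal, and the mirror of the $2$-root $u-u'$ would
bisect a dihedral angle of the chamber. Also, for any edge and $j=3,4$,
\begin{equation}\label{e:vertex}
\eps_{12}+\eps_{1j}+\eps_{2j}\le2,
\end{equation}
since $u_1+u_2+u_j$ has positive norm. Put
$$
p=\eps_{13}+\eps_{14},\qquad q=\eps_{23}+\eps_{24}.
$$

\begin{proposition}\label{p:edge}
A compact chamber of an anisotropic lattice $L$ has an edge with $n_1=n_2=2$, $\eps_{12}=1$ and
\begin{equation}\label{e:bound}
2t\le n_3+n_4+5-2pq .
\end{equation}
\end{proposition}

\begin{proof}
Consider the simple roots together with the sums $u+u'$ of adjacent non-orthogonal simple roots.
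In this finite set of roots, choose a root $r$ of greatest height. Then for any adjacent simple
roots $u,u'$ with $(u,u')=-\eps$ we have
\begin{equation}\label{e:max}
h(u)+\eps\,h(u')\le h(r).
\end{equation}

\emph{Step 1: $r$ is not simple.}
Suppose that $r=u_1$ is simple. By \eqref{e:max}, it is orthogonal to all roots adjacent to it.
Let $u_2$ be the highest of these, and consider the edge $F_1\cap F_2$. Then
$h_3,h_4\le h_2\le h_1$. The lattice $M$ spanned by $u_2,u_3,u_4$ is orthogonal to $u_1$, so
$d(M)<0$. We claim that $M$ contains a $1$-root $e$ and a vector $w$ with $(w,w)=(w,e)=-1$.

First let $\eps_{23}=\eps_{24}=0$, so that $t^2>n_3n_4$. Lemma~\ref{l:main} applies to
$z=u_3+u_4-u_1-u_2$ and gives $2t\le n_3+n_4+1$. These two inequalities force
$\{n_3,n_4\}=\{1,2\}$ and $t=2$. Take $w=u_3+u_4$, and let $e$ be the $1$-root among $u_3,u_4$.

Otherwise we may assume that $\eps_{23}=1$. Then $h_3+h_4\le h_3+h_2\le h_1$ by \eqref{e:max}.
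Lemma~\ref{l:main} applies to $z=u_3+u_4-u_1$ and gives $2t\le n_3+n_4-1$. So the inner products
of distinct roots among $u_2,u_3,u_4$ are $0$ or $-1$, and any two $1$-roots among them are
orthogonal. The three numbers $c_{ij}=\eps_{ij}/\sqrt{n_in_j}$ therefore lie in
$\{0,1/2,1/\sqrt2\}$, and $d(M)<0$ means that
$$
c_{23}^2+c_{24}^2+c_{34}^2+2c_{23}c_{24}c_{34}>1 .
$$
Hence none of them is $0$, and they are not all $1/2$. Thus all three inner products equal $-1$,
and exactly one of $u_2,u_3,u_4$ is a $1$-root $e$. Take $w=u_2+u_3+u_4$. This proves the claim.

Now $w$ and $w+e$ have norms $-1$ and $-2$. So one of $u_1+w$ and $u_1+w+e$ has norm $0$,
contrary to anisotropy.

\smallskip
\emph{Step 2: the inequality.}
By Step 1, $r=u_1+u_2$ for some edge with $\eps_{12}=1$, and we may assume that $n_1=2$. For
$j=3,4$, at most one of $\eps_{1j},\eps_{2j}$ is nonzero by \eqref{e:vertex}. So \eqref{e:max}
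gives
$$
h_j+\eps_{1j}h_1+\eps_{2j}h_2\le h_1+h_2 .
$$
Adding these two inequalities, we see that Lemma~\ref{l:main} applies to
$z=u_3+u_4-(2-p)u_1-(2-q)u_2$. Expanding $(z,z)$, we obtain
\begin{equation}\label{e:z}
3\le n_3+n_4-2t+8-2pq-(2-n_2)(2-q)^2 .
\end{equation}
For $n_2=2$ this is \eqref{e:bound}.

\smallskip
\emph{Step 3: $n_2\ne1$.}
Suppose that $n_2=1$. Then $n_3=n_4=2$, as $u_3$ and $u_4$ are adjacent to $u_2$. Moreover
$q=0$, because $\eps_{2j}=1$ would give $u_1+2u_2+u_j$ norm $0$. So \eqref{e:z} yields $t\le2$.
The projections of $u_3$ and $u_4$ to the indefinite plane $\langle u_1,u_2\rangle^\perp$ are
the vectors $u_j+\eps_{1j}r$. They have norms $2-\eps_{1j}\ge1$ and inner product
$-t-\eps_{13}\eps_{14}$, so $t+\eps_{13}\eps_{14}\ge2$. Thus either $t=2$ or
$t=\eps_{13}=\eps_{14}=1$. Accordingly, $u_3+u_4$ or $u_1+u_3+u_4$ has norm $0$, a contradiction.
\end{proof}

\section{Quadratic lattices containing $A_3$}

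The candidates will be identified by a standard gluing argument. Let $A_3$ be the even
sublattice of $\Z^3=[1]\oplus[1]\oplus[1]$. It has a basis of three $2$-roots with pairwise
inner products $-1,-1,0$, and $d(A_3)=4$. The four classes of the dual lattice $A_3^*$ modulo
$A_3$ are represented by $0$, $\pm(\frac12,\frac12,\frac12)$ and $(1,0,0)$, of norms $0$,
$\frac34$ and $1$. In particular, $\Z^3$ is the only proper integral extension of $A_3$ of
finite index.

\begin{lemma}\label{l:A3}
Let $D\in\{7,15,23,39\}$, and let $L$ be a lattice of rank $4$ containing $A_3$. If $d(L)=-D$,
then $L\simeq I_D$. If $L$ is even and $d(L)=-4D$, then $L\simeq I_D^{\mathrm{ev}}$.
\end{lemma}

\begin{proof}
If $A_3$ is not primitive in $L$, then $L$ contains $\Z^3$, which is unimodular and so splits
off. Then $L$ is not even, and $L\simeq I_D$.

If $A_3$ is primitive, write $L=A_3+\Z w$, and let $\gamma\in A_3^*$ be the projection of $w$.
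Changing the sign of $w$ and adding a vector of $A_3$, we may assume that $\gamma$ is $0$,
$(\frac12,\frac12,\frac12)$ or $(1,0,0)$. We have
$$
d(L)=4(w,w)-4(\gamma,\gamma).
$$
As $D$ is odd, the first hypothesis forces $(\gamma,\gamma)=\frac34$ and the second forces
$(\gamma,\gamma)=1$. So $\gamma$ and $(w,w)$ are determined, and each hypothesis is satisfied by
at most one lattice with a primitive $A_3$.

It remains to find a primitive $A_3$ in $I_D^{\mathrm{ev}}$ and in $I_D$. In
$I_D^{\mathrm{ev}}$, take the even sublattice of $\Z^3$. In $I_D$, take the span of
$(0;-1,1,0)$, $(0;0,-1,1)$ and
$$
(1;2,2,1),\qquad(1;3,2,2),\qquad(3;9,8,8),\qquad(1;4,4,3)
$$
for $D=7,15,23,39$, respectively. This span has index at most $2$ in its primitive closure, and
the index is $1$ because the three generators are independent modulo $2$.
\end{proof}

\section{Short list of candidate lattices}

\begin{proposition}\label{p:list}
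An anisotropic lattice $L$ with compact chambers is isomorphic to one of
$I_7$, $I_{15}$, $I_7^{\mathrm{ev}}$, $I_{15}^{\mathrm{ev}}$, $I_{23}$, $I_{39}$.
\end{proposition}

\begin{proof}
Take the edge given by Proposition~\ref{p:edge}, and let $L'\subset L$ be spanned by
$u_1,\dots,u_4$. The Gram matrix of $u_1,u_2$ has determinant $3$ and inverse
$\frac13\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. So the projections of $u_3$
and $u_4$ to $\langle u_1,u_2\rangle^\perp$ have norms $k_3/3$, $k_4/3$ and inner product
$-t-\kappa/3$, where
$$
k_j=3n_j-2(\eps_{1j}+\eps_{2j}),\qquad
\kappa=2\eps_{13}\eps_{14}+2\eps_{23}\eps_{24}+\eps_{13}\eps_{24}+\eps_{23}\eps_{14}.
$$
Therefore
\begin{equation}\label{e:N}
N:=-d(L')=\frac{(3t+\kappa)^2-k_3k_4}{3}>0 .
\end{equation}

If $u_j$ is orthogonal to $u_1$ and $u_2$, then $k_j=3$ or $6$; otherwise $k_j=1$ or $4$, by
\eqref{e:vertex}. In either case the odd value corresponds to $n_j=1$. We have
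$\kappa\in\{1,2\}$ if $k_3,k_4\in\{1,4\}$, and $\kappa=0$ otherwise. Finally, $pq=1$ if
$\kappa=1$, and $pq=0$ otherwise. Assuming $k_3\le k_4$, we list in Table~\ref{tab} all positive
values of \eqref{e:N} allowed by \eqref{e:bound}.

\begin{table}[ht]
\caption{The possible values of $N$}\label{tab}
$$
\begin{array}{c|c|c|l||c|c|c|l}
k_3,k_4&\kappa&t\le&N&k_3,k_4&\kappa&t\le&N\\ \hline
1,1&1&2&5,\ 16&1,3&0&3&2,\ 11,\ 26\\
1,1&2&3&1,\ 8,\ 21,\ 40&1,6&0&4&1,\ 10,\ 25,\ 46\\
1,4&1&3&4,\ \mathbf{15},\ 32&3,3&0&3&9,\ 24\\
1,4&2&4&\mathbf{7},\ 20,\ \mathbf{39},\ 64&3,4&0&4&8,\ \mathbf{23},\ 44\\
4,4&1&3&11,\ \mathbf{28}&3,6&0&4&6,\ 21,\ 42\\
4,4&2&4&3,\ 16,\ 35,\ \mathbf{60}&4,6&0&4&4,\ 19,\ 40\\
&&&&6,6&0&4&15,\ 36
\end{array}
$$
\end{table}

The case $k_3=k_4=6$ is impossible: there $t=3$ or $t=4$, and then $u_1+u_3+u_4$ or
$u_1-u_2+u_3+2u_4$, respectively, has norm $0$.

In all other cases the rational span of $u_1,u_2,u_3$ has an orthogonal basis of three vectors
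of the same norm $c$. For $k_3=4$ this holds because $u_1,u_2,u_3$ generate $A_3\subset\Z^3$.
For $k_3=1$ and, say, $\eps_{13}=1$, take $u_3$, $u_3+u_1$, $u_3+u_1+u_2$. For $k_3=3$, take
$u_3+u_1$, $u_3+u_2$, $u_3-u_1-u_2$. Comparing determinants modulo squares, we see that the
quadratic form of $L$ is rationally equivalent to
$$
c\,(-Nx_0^2+x_1^2+x_2^2+x_3^2).
$$
Since $L$ is anisotropic, $N$ is not a sum of three squares. By Legendre's three-square theorem
$N$ has the form $4^i(8m+7)$, which leaves only the six entries in bold.

For each of them $k_4=4$, so $L$ contains $A_3$. Also $N=-d(L)\,[L:L']^2$. If $N=7,15,23,39$,
then $d(L)=-N$. If $N=28$ or $60$, then $L'$ is even, and either $L=L'$ or $d(L)=-N/4$.
Lemma~\ref{l:A3} now gives the required list.
\end{proof}

\section{Exclusion of two lattices and proof of Theorem~\ref{t2}}

To show that a chamber is not compact, it suffices to find symmetries of it with no common fixed
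point. This is a well-known test (see, for example, \cite{Bug92}). A.~Mark \cite{Mark15} used a
symmetry of infinite order to show that $I_{23}$ is not even reflective. Our symmetries come
from vectors of norm $-1$ and $-2$; point reflections of this kind are also used in
\cite{Mei14}.

\begin{lemma}\label{l:y}
Let $y=(1;y_1,y_2,y_3)\in I_D$. Suppose that either $(y,y)=-2$, or $(y,y)=-1$ and no $y_i$
equals $\pm1$. Then $(u,y)<0$ for every root $u=(m;x_1,x_2,x_3)$ with $m>0$.
\end{lemma}

\begin{proof}
Suppose that $(u,y)\ge0$. The vector $v=u-my$ is a nonzero element of $\Z^3$, so
$$
1\le(v,v)=(u,u)-2m(u,y)+m^2(y,y)\le2+m^2(y,y).
$$
This forces $m=1$, $(y,y)=-1$, $(u,y)=0$ and $(v,v)=1$. So $\pm v$ is a coordinate vector, and
$\pm y_i=(v,y)=1$ for some $i$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{p:excl}
The chambers of $I_{23}$ and $I_{39}$ are not compact.
\end{proposition}

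\begin{proof}
Consider the following points $y,y'$ and root $e$:
$$
\begin{array}{c|cc|cc|c}
D&y&(y,y)&y'&(y',y')&e\\ \hline
23&(1;4,2,1)&-2&(1;3,3,2)&-1&(0;-1,1,0)\\
39&(1;5,3,2)&-1&(1;6,1,0)&-2&(0;0,0,-1)
\end{array}
$$
By Lemma~\ref{l:y}, $y$ and $y'$ lie strictly on the same side of the mirror of any root outside
$\Z^3$. The remaining mirrors are $x_i=0$ and $x_i=\pm x_j$, where $i,j\in\{1,2,3\}$ and
$i\ne j$. None of them separates $y$ from $y'$, none contains $y$, and only $H_e$ contains $y'$.
So $y$ is an interior point of a chamber $P$, and $P$ is the only chamber that contains $y'$ and
lies in the half-space $(x,e)\le0$.

The maps $-\mathcal R_y$ and $-\mathcal R_{y'}\mathcal R_e$ belong to $\mathcal O'(I_D)$, so
they permute the chambers. Their spaces of fixed vectors are $\R y$ and $\R y'+\R e$. Hence both
preserve $P$. If $P$ were compact, both would fix the sum of its vertices, each taken with norm
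$-1$. This would give $y\in\R y'+\R e$, that is, $y-y'\in\R e$, which is false in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By (A), a $(1{,}2)$-reflective anisotropic lattice of rank $4$ has compact chambers. It is
therefore one of the six lattices of Proposition~\ref{p:list}, and Proposition~\ref{p:excl}
excludes the last two.
\end{proof}

\end{document}
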